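# A one-page proof of Picenni's Γ-liminf estimate for the Brezis–Seeger–Van Schaftingen–Yung functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Picenni proved that, for $\gamma<-p$, the Γ-liminf of the Brezis–Seeger–Van Schaftingen–Yung functionals is at least $C_{N,p}\,2^{\gamma}\log 2$ times the Sobolev energy or total variation. We give a one-page proof, with a larger constant. It integrates a midpoint inequality once against the measure $dx\,dy/|y-x|^N$ and cancels a finite term. It needs no dyadic decomposition, iteration, covering or slicing. The same device gives Picenni's two Poincaré inequalities, and a variant recovers the optimal lower bound for $\gamma=-p$.

## 1. Introduction

Let $\Omega\subseteq\mathbb R^N$ be open, and let $p\ge1$, $\gamma\in\mathbb R$, $\lambda>0$. For measurable $u:\Omega\to\mathbb R$, Brezis, Seeger, Van Schaftingen and Yung [5] introduced
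$$
F_\lambda(u)=\lambda^p\iint_{\{(x,y)\in\Omega^2\,:\ |u(y)-u(x)|>\lambda|y-x|^{1+\gamma/p}\}}|y-x|^{\gamma-N}\,dx\,dy .
$$
For $u\in L^1_{\rm loc}(\Omega)$, let $E_p(u,\Omega)$ be $\int_\Omega|\nabla u|^p$ if $p>1$, and $|Du|(\Omega)$ if $p=1$. Its value is $+\infty$ when the distributional gradient is not in $L^p$, respectively not a finite measure. Put $C_{N,p}=\int_{\mathbb S^{N-1}}|\sigma_1|^p\,d\sigma$.

**Theorem 1.** *Let $p\ge1$ and $\gamma\le-p$, and let $\Omega\subseteq\mathbb R^N$ be any open set. If $u_\lambda\to u$ in $L^1_{\rm loc}(\Omega)$ as $\lambda\to0^+$, then*
$$
\liminf_{\lambda\to0^+}F_\lambda(u_\lambda)\ \ge\ C_{N,p}\,\frac{\log 2}{2^{|\gamma|}-1}\,E_p(u,\Omega).
$$

Picenni's main theorem [11, Theorem 1.1] is this statement for $\gamma<-p$, with the smaller factor $2^\gamma\log2$ in place of $\log 2/(2^{|\gamma|}-1)$.

### Previous results

For $\gamma=-p$, lower bounds go back to Bourgain and Nguyen [3] and Nguyen [10]. Antonucci, Gobbino, Migliorini and Picenni [1] found the optimal constant by discretization and rearrangement. Gobbino and Picenni [8] treated $\gamma>0$, where $\lambda\to\infty$. For $\gamma<-p$ we know of three proofs of a positive Γ-liminf bound.

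* **Picenni [11]** adapts the method of [8]. He uses a representation by dyadic functionals, a stopping-time argument on dyadic intervals, a cell problem, localization at Lebesgue points, and slicing.
* **Lin, Yang, Yang, Yuan and Zhang [9, Proposition 3.2]** use one-dimensional estimates for averaged difference quotients, followed by slicing. Their constant is unspecified. They go on to prove that the Γ-limit exists.
* **Dai, Yang, Yuan and Zhao [7]** give the simplest earlier proof known to us, building on ideas that they credit to R. L. Frank. It covers all $\gamma\le-1$ and $\gamma>0$. On a cube, they iterate an inequality for truncated slopes along the dyadic subdivisions of a segment (Lemma 2.2). They then pass to $p$-th powers by a lemma on geometric sums (Lemma 2.1), sum over scales by a kernel estimate (Lemma 2.3), and show that the remainder vanishes. The Γ-liminf bound is deduced from the estimate on cubes, again with an unspecified constant. See [6] for related results on metric spaces.

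Of these three, only [11] states the explicit constant.

### What is new

The main contribution is the proof in Section 2. It rests on two choices.

1. **We truncate after taking the $p$-th power.** The error in one bisection is then a fixed multiple of the integrand of $F_\lambda$. No passage from first powers to $p$-th powers is needed.
2. **We integrate against a measure that bisection preserves.** All small scales then cancel after a single bisection. There is no iteration, sum over scales or remainder, and the argument runs directly on any open set in any dimension.

To our knowledge, the constant in Theorem 1 is also new for $\gamma<-p$, as is that in Theorem 4 for $\gamma\ne-p$.

Several ingredients have antecedents. Inequality (2) below is the $p$-th power analogue of one step of the iteration in [7, Lemma 2.2(i)]. Van Schaftingen [13, Proposition 5.1] used bisection in double integrals of truncated differences to compare different thresholds. The final mollification is the standard argument for Bourgain–Brezis–Mironescu lower bounds [2, 4, 12].

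No result from these papers is used in our proofs. Sections 3 and 4 are complements and are not needed for Theorem 1.

## 2. Proof of Theorem 1

For $x\neq y$ in $\Omega$, put
$$
q(x,y)=\frac{|u(y)-u(x)|^p}{|y-x|^p},\qquad a(x,y)=\lambda^p|y-x|^\gamma,\qquad d\mu=\frac{dx\,dy}{|y-x|^N}.
$$
Then $F_\lambda(u)=\int_{\{q>a\}}a\,d\mu$. Let $K=2^{|\gamma|}-1$, write $[x,y]$ for the closed segment from $x$ to $y$, and set
$$
P_r=\{(x,y):\ [x,y]\subset\Omega,\ 0<|y-x|<r\},\qquad A_r=P_{2r}\setminus P_r .
$$

**Lemma 2.** *Let $\gamma\le-p$. For every measurable $u:\Omega\to\mathbb R$ and all $\lambda,r>0$,*
$$
\int_{A_r}(q-a)_+\,d\mu\le K\,F_\lambda(u). \tag{1}
$$

*Proof.* We may assume $F_\lambda(u)<\infty$. We may also assume $|u|\le M$: truncating $u$ at $\pm M$ does not increase $F_\lambda$, and Fatou's lemma lets $M\to\infty$ on the left.

Let $e=(q-a)_+$. For $(x,y)\in P_{2r}$, let $m=(x+y)/2$. By convexity of $|\cdot|^p$ and the definition of $a$,
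$$
q(x,y)\le\tfrac12q(x,m)+\tfrac12q(m,y),\qquad a(x,m)=a(m,y)=(1+K)\,a(x,y).
$$
Hence
$$
e(x,y)\le\tfrac12e(x,m)+\tfrac12e(m,y)+K\,a(x,y)\,\mathbf 1_{\{q>a\}}(x,y). \tag{2}
$$
Indeed, where $q>a$ this follows by subtracting the two relations, and elsewhere the left side is zero.

The linear maps $(x,y)\mapsto(x,m)$ and $(x,y)\mapsto(m,y)$ have determinant $2^{-N}$ and halve $|y-x|$. So they preserve $\mu$. They also send $P_{2r}$ into $P_r$. Integrating (2) over $P_{2r}$ therefore gives
$$
\int_{P_{2r}}e\,d\mu\le\int_{P_r}e\,d\mu+K\,F_\lambda(u). \tag{3}
$$
Since $|\gamma|\ge p$, on $P_r$ we have $q/a\le C:=(2M/\lambda)^p\,r^{|\gamma|-p}$. Thus $\int_{P_r}e\,d\mu\le C F_\lambda(u)<\infty$. Subtracting this integral from both sides of (3) gives (1). ∎

*Proof of Theorem 1.* Let $L$ be the liminf, which we may assume finite. Choose $\lambda_j\to0$ such that $F_{\lambda_j}(u_{\lambda_j})\to L$ and $u_{\lambda_j}\to u$ almost everywhere. Apply (1) to $u_{\lambda_j}$. Since $\lambda_j^p|y-x|^\gamma\to0$, Fatou's lemma gives
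$$
\int_{A_r}\frac{|u(y)-u(x)|^p}{|y-x|^p}\,d\mu\le KL\qquad\text{for every }r>0. \tag{4}
$$

Fix an open set $U\Subset\Omega$. Let $v=\rho_\varepsilon*u$, where $\rho_\varepsilon\ge0$ is a smooth mollifier supported in $\{|z|\le\varepsilon\}$, and suppose $\varepsilon+2r<\operatorname{dist}(U,\mathbb R^N\setminus\Omega)$. Then $(x-z,\,x-z+rh)\in A_r$ whenever $x\in U$, $|z|\le\varepsilon$ and $1\le|h|<2$. By Jensen's inequality and (4),
$$
\int_U\int_{1\le|h|<2}\frac{|v(x+rh)-v(x)|^p}{|rh|^p}\,\frac{dh}{|h|^N}\,dx\le KL .
$$
Let $r\to0$. Since $v$ is smooth near $\overline U$, polar coordinates give
$$
C_{N,p}\log2\int_U|\nabla v|^p\,dx\le KL .
$$
Finally, let $\varepsilon\to0$. As $E_p(\cdot,U)$ is lower semicontinuous in $L^1(U)$, we get $C_{N,p}\log 2\;E_p(u,U)\le KL$. Taking the supremum over $U\Subset\Omega$ proves the theorem. ∎

The two standard facts used at the end are lower semicontinuity and $E_p(u,\Omega)=\sup_{U\Subset\Omega}E_p(u,U)$. For all $p\ge1$, both are immediate from the duality formula
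$$
E_p(u,U)^{1/p}=\sup\Big\{\int_U u\operatorname{div}\varphi\,dx:\ \varphi\in C_c^\infty(U;\mathbb R^N),\ \|\varphi\|_{L^{p'}}\le1\Big\}.
$$
The proof only needs almost everywhere convergence along a subsequence. It therefore also covers the weaker modes of convergence in [11, Remark 3.2].

## 3. The Poincaré inequalities

The other two theorems of [11], Theorems 1.3 and 1.4, follow from the same cancellation.

**Theorem 3.** *Let $\Omega$ be bounded, open and convex, and let $p\ge1$. There is a constant $C=C(\Omega,p,\gamma)$ such that, for all $\lambda>0$,*
$$
\iint_{\Omega^2}|u(y)-u(x)|^p\,dx\,dy\le
\begin{cases}
C\big(F_\lambda(u)+\lambda^p\big)&\text{if }\gamma\le-p\text{ and }u\text{ is measurable},\\[2pt]
C\big(F_\lambda(u)+\lambda^{-p}(\operatorname{osc}u)^{2p}\big)&\text{if }\gamma>0\text{ and }u\in L^\infty(\Omega).
\end{cases}
$$
*Here $\operatorname{osc}u$ is the essential oscillation of $u$ on $\Omega$.*

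*Proof.* We first discard close pairs, as in [11, Lemma 4.1] and [7, Section 3.1]. Let $d=\operatorname{diam}\Omega$. Fix $n\ge1$ so large that a ball of radius $\delta=2^{-n}d$ has volume at most $|\Omega|/4$, and put
$$
D=\{(x,y)\in\Omega^2:\ |y-x|\ge\delta\}.
$$
For any $x,y\in\Omega$, the points $z\in\Omega$ at distance at least $\delta$ from both fill at least half of $\Omega$. Average the inequality
$$
|u(y)-u(x)|^p\le2^{p-1}\big(|u(y)-u(z)|^p+|u(z)-u(x)|^p\big)
$$
over these $z$, and integrate in $x$ and $y$. This gives
$$
\iint_{\Omega^2}|u(y)-u(x)|^p\,dx\,dy\le2^{p+1}\iint_D|u(y)-u(x)|^p\,dx\,dy\le 2^{p+1}d^{N+p}\int_Dq\,d\mu .
$$
We have $\mu(D)<\infty$. By convexity of $\Omega$, the set $D$ is the union of the $n$ sets $A_{2^k\delta}$, $0\le k<n$.

*Case $\gamma\le-p$.* On $D$ we have $q\le(q-a)_++\lambda^p\delta^\gamma$. Lemma 2 gives the claim.

*Case $\gamma>0$.* Take $e=\min(q,a)$. Let $q_1,q_2$ be the values of $q$ at $(x,m)$ and $(m,y)$, and let $a'=2^{-\gamma}a(x,y)$ be the common value of $a$ there. Since $q(x,y)\le(q_1+q_2)/2$,
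$$
e(x,y)\le\frac12\sum_{i=1}^2\min(q_i,2^{\gamma+1}a')\le\frac12\sum_{i=1}^2\Big[\min(q_i,a')+(2^{\gamma+1}-1)\,a'\,\mathbf 1_{\{q_i>a'\}}\Big].
$$
Integrate over $P_{2r}$ as in Lemma 2. We have $\int_{P_r}e\,d\mu\le\int_{P_r}a\,d\mu<\infty$, because $\gamma>0$ and $\Omega$ is bounded. Cancelling this term gives
$$
\int_{A_r}\min(q,a)\,d\mu\le(2^{\gamma+1}-1)\,F_\lambda(u). \tag{5}
$$
Almost everywhere on $D$,
$$
q\le\min(q,a)+q^2/a\le\min(q,a)+\delta^{-2p-\gamma}\lambda^{-p}(\operatorname{osc}u)^{2p}.
$$
Together with (5), this gives the claim. ∎

One can also use (5) in place of (1) in the proof of Theorem 1, letting $\lambda\to\infty$ and exhausting $\Omega$ by bounded open sets. This recovers the theorem of Gobbino and Picenni [8], with their factor $\log2/(2^{\gamma+1}-1)$.

## 4. All $\gamma\le-1$, and the optimal constant for $\gamma=-p$

Replacing $z^p$ by a piecewise affine interpolant improves the constant. Capping its slope extends the range of $\gamma$.

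**Theorem 4.** *Let $p\ge1$, $\gamma\le-1$ and $R=2^{|\gamma|/p}$. Then the conclusion of Theorem 1 holds with $\log2/(2^{|\gamma|}-1)$ replaced by*
$$
\kappa=\frac1{|\gamma|\,(R-1)}\int_1^R\frac{dw}{w^p}.
$$

For $\gamma=-p$ we get $\kappa=\frac1p\int_1^2w^{-p}\,dw$. This is the optimal constant of [1], so we obtain their lower bound without rearrangement. For $-1<\gamma<0$ the Γ-limit is zero, by a result of Nguyen (see [11, Section 1.1]).

*Proof.* **Step 1: the analogue of (1).** Fix $\gamma<0$. The argument for Lemma 2 proves $\int_{A_r}(g-a)_+\,d\mu\le KF_\lambda(u)$ for every measurable $g\ge0$ with the following properties:

1. $g(x,y)\le\frac12g(x,m)+\frac12g(m,y)$ on $P_{2r}$;
2. $\{g>a\}\subseteq\{q>a\}$;
3. $g/a$ is bounded on $P_r$.

Indeed, properties 1 and 2 give (2) and (3) for $e=(g-a)_+$. Properties 2 and 3 make $\int_{P_r}e\,d\mu$ finite whenever $F_\lambda(u)$ is.

For $\ell>0$, let $\phi_\ell:[0,\infty)\to[0,\infty)$ agree with $z^p$ at $0$ and at the nodes $R^k\ell$, $k\in\mathbb Z$, and be affine between consecutive nodes. It is continuous, convex and increasing, and
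$$
\phi_{R\ell}=\phi_\ell,\qquad \phi_\ell(z)=\ell^p\phi_1(z/\ell).
$$
Regard $s=q^{1/p}$ and $\ell=a^{1/p}$ as functions of $(x,y)$. Suppose $|u|\le M$, fix $T>0$, and put
$$
g=\psi_\ell(s),\qquad\text{where}\quad\psi_\ell(z)=\int_0^z\min(\phi_\ell'(w),T)\,dw .
$$
We check the three properties.

1. Bisection multiplies $\ell$ by $R$, so it leaves the convex increasing function $\psi_\ell$ unchanged. Also $s(x,y)\le\frac12s(x,m)+\frac12s(m,y)$.
2. If $q\le a$, then $s\le\ell$, and so $g\le\phi_\ell(\ell)=a$.
3. Since $g\le Ts$ and $|\gamma|\ge1$, we have $g/a\le2MT\lambda^{-p}r^{|\gamma|-1}$ on $P_r$.

Let $T\to\infty$, and remove the bound on $u$ by truncation. By Fatou's lemma, every measurable $u$ satisfies
$$
\int_{A_r}(\phi_\ell(s)-a)_+\,d\mu\le K\,F_\lambda(u). \tag{6}
$$

**Step 2: the limits.** Take $L$ and $\lambda_j$ as in Section 2. Write $\lambda_j=R^{k_j}\theta_j$ with $k_j\in\mathbb Z$ and $\theta_j\in[1,R]$. Passing to a subsequence, assume $\theta_j\to\theta$. Put $\Phi_t=\phi_{\theta t^{\gamma/p}}$. Then $\Phi_{t/2}=\Phi_t$, and for each $t>0$,
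$$
\phi_{\lambda_jt^{\gamma/p}}=\phi_{\theta_jt^{\gamma/p}}\to\Phi_t\quad\text{locally uniformly on }[0,\infty).
$$
By (6) and Fatou's lemma,
$$
\int_{A_r}\Phi_{|y-x|}\Big(\frac{|u(y)-u(x)|}{|y-x|}\Big)\,d\mu\le KL .
$$
Each $\Phi_t(|\cdot|)$ is convex, so we can mollify as in Section 2. Letting $r\to0$ along the sequence $2^{-k}$ gives
$$
\int_U\int_{\mathbb S^{N-1}}\int_1^2\Phi_t\big(|\nabla v(x)\cdot\sigma|\big)\,\frac{dt}t\,d\sigma\,dx\le KL. \tag{7}
$$

**Step 3: the constant.** For $z>0$, substitute $w=z/(\theta t^{\gamma/p})$. The function $w^{-p}\phi_1(w)$ is invariant under $w\mapsto Rw$, and $\phi_1'=K/(R-1)$ on $(1,R)$. An integration by parts, whose boundary terms cancel, gives
$$
\int_1^2\Phi_t(z)\,\frac{dt}t=\frac{p\,z^p}{|\gamma|}\int_1^R\frac{\phi_1(w)}{w^{p+1}}\,dw=\frac{z^p}{|\gamma|}\int_1^R\frac{\phi_1'(w)}{w^p}\,dw=K\kappa\,z^p .
$$
So (7) reads $C_{N,p}\,\kappa\int_U|\nabla v|^p\le L$, and we conclude as in Section 2. ∎

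Since $\phi_\ell(z)\ge z^p$, Step 3 shows that $\kappa\ge\log2/K$, with equality only for $p=1$. For the same reason, (6) implies (1). Thus Lemma 2 and the first case of Theorem 3 hold for all $\gamma\le-1$. On cubes, the Poincaré inequality in this range is due to [7].
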